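\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Perfect $B_h$ sets of odd order]{Perfect $B_h$ sets of odd order $h\geq 3$\\ have at most three elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a perfect $B_h$ set of odd order $h\geq 3$ in an abelian group has at most three elements, which determines all the parameters for which such sets exist. Equivalently, for $n\geq 3$ and $r\geq 2$, the anticode $S_n(r,r-1)$, whose tilings are diameter perfect codes of distance $2r$ in the root lattice $A_n$, admits no lattice tiling of $\Z^n$. For $r\geq 3$ we exclude all tilings by translates.
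\end{abstract}
\keywords{Sidon set; $B_h$ set; Lattice tiling; Diameter perfect code; Root lattice; Group ring.}
\subjclass{52C22, 05B10, 11B75, 94B25}
\maketitle

\section{Introduction}
A subset $B$ of a finite abelian group $G$ is a \emph{$B_h$ set}, or a \emph{Sidon set of order $h$}, if different multisets of $h$ elements of $B$ have different sums. For nonnegative integers $r^+$ and $r^-$, put
\[ S_n(r^+,r^-)=\Big\{x\in\Z^n:\ \sum_{x_i>0}x_i\leq r^+,\ \sum_{x_i<0}|x_i|\leq r^-\Big\}. \]
If $r^++r^-=h$, then $\{0,g_1,\dots,g_n\}$ is a $B_h$ set with $n+1$ elements exactly when $x\mapsto\sum x_ig_i$ is injective on $S_n(r^+,r^-)$; see \cite{K14,KT18}. Thus a $B_h$ set with $n+1$ elements requires
\begin{equation}\label{eq:bound}
|G|\geq |S_n(\lceil h/2\rceil,\lfloor h/2\rfloor)|.
\end{equation}
The set is called \emph{perfect} when equality holds. In that case the translates of $S_n(\lceil h/2\rceil,\lfloor h/2\rfloor)$ by the kernel of the above map partition $\Z^n$, so they form a \emph{lattice tiling}. Conversely, every such lattice tiling gives a perfect $B_h$ set. For $h=2$, perfect sets are the planar difference sets, of which Singer \cite{Singer} found an infinite family.

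These tilings also have a meaning in coding theory. The set $S_n(r^+,r^-)$ has diameter $r^++r^-$ in the asymmetric metric on $\Z^n$, which is isometric to the graph metric on the root lattice $A_n$. A tiling by $S_n(r,r)$ is a perfect code of radius $r$. A tiling by $S_n(r,r-1)$ is a code of distance $2r$ that is diameter perfect in the sense of Ahlswede, Aydinian and Khachatrian \cite{AAK}. Kova\v{c}evi\'c and Tan \cite{KT18} studied both kinds in their work on codes over multisets.

Our subject is the second kind, that is, the odd orders $h=2r-1$. For $r=1$, the set $B=G$ is perfect. For $n\leq 2$, lattice tilings exist for every $r$ by \cite[Theorem 11]{KT18}; in the plane one may take the lattice spanned by $(r,r)$ and $(0,3r)$. The constructions in \cite{K14,KT18} leave the following question.

\begin{problem}\label{prob}
Is there a perfect $B_{2r-1}$ set with $n+1$ elements for some $n\geq 3$ and $r\geq 2$?
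\end{problem}

The density argument of Golomb and Welch \cite{GW}, carried over to $A_n$ in \cite{K14,KT18}, only applies when $r$ is large in terms of $n$. The closest work we know of is the recent paper of Kova\v{c}evi\'c \cite{K26}, which treats lattice diameter perfect codes in dimension $3$. As far as we know, no value $r\geq 2$ had been excluded in all dimensions. Much more is known for the Lee metric. Leung and Zhou \cite{LZ} ruled out lattice tilings by Lee spheres of radius $2$ for $n\geq3$, Zhang and Ge \cite{ZG} determined the lengths of linear diameter perfect Lee codes of distance $6$, and Chen, Huang and Luo \cite{CHL} have announced a proof of the Golomb--Welch conjecture.

We answer Problem \ref{prob} in the negative for all parameters.

\begin{theorem}\label{th:main}
Let $n\geq 3$ and $r\geq 2$. Then $S_n(r,r-1)$ admits no lattice tiling of $\Z^n$.
\end{theorem}

For most parameters our argument makes no use of the lattice.

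\begin{theorem}\label{th:general}
Let $n\geq 3$. Translates of $S_n(r,r-1)$ cannot tile $\Z^n$ if $r\geq 3$. The same holds for $r=2$ if $n=3$ or $n\not\equiv 3\pmod 4$.
\end{theorem}

Together with the constructions above, Theorem \ref{th:main} gives a classification.

\begin{corollary}
Let $h$ be odd and $v\geq 2$. Some abelian group contains a perfect $B_h$ set with $v$ elements if and only if $h=1$ or $v\leq 3$.
\end{corollary}

There is also a consequence for bipartite graphs. The \emph{Haar graph} of a subset $B$ of an abelian group $G$ has vertex set $G\times\{0,1\}$, and $(g,0)$ is joined to $(g+b,1)$ for each $b\in B$. If its degree is $v$ and its diameter is $2r$, then each element of $G$ is a sum of $r$ elements of $B$ minus a sum of $r-1$ elements of $B$. So the graph has at most $2|S_{v-1}(r,r-1)|$ vertices, and equality would make $B$ a perfect $B_{2r-1}$ set.

\begin{corollary}
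An abelian Haar graph of degree $v\geq 4$ and diameter $2r\geq 4$ has fewer than $2|S_{v-1}(r,r-1)|$ vertices.
\end{corollary}

The guiding idea comes from Leung and Zhou \cite{LZ}. They multiply the group ring equation of a tiling by a small element, find that the resulting multiplicities lie in prescribed residue classes, and compare this with the first two moments of the multiplicities. We apply this scheme with the modulus $r$. To avoid assuming a group, we compute the moments from the codewords near a given one, a familiar device for Lee codes \cite{Horak}. The feature special to odd orders is that the same multiplicity can be read from two different partitions of the coordinates.

Section \ref{sec:pre} translates a tiling into conditions on multisets and computes the first moment. Section \ref{sec:main} contains the proofs of both theorems.

\section{Preliminaries}\label{sec:pre}
Throughout, $v=n+1\geq 4$ and $r\geq 2$, and $e_1,\dots,e_v$ is the standard basis of $\Z^v$. We refer to $1,\dots,v$ as \emph{points}. A \emph{multiset} is a vector $x\in\Z^v$ with nonnegative entries. We write $|x|=\sum x_i$ for its size, and $x\leq x'$ if $x'-x$ is a multiset. Put
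\begin{equation}\label{eq:d}
\ell(x)=|\supp x|,\qquad d(x)=|x|-\ell(x)=|\{(i,t): t\geq 2,\ te_i\leq x\}|.
\end{equation}
We call $x$ \emph{simple} if $d(x)=0$, and \emph{even} if all its entries are even. Let $\Delta_j$ be the set of multisets of size $j$. The number of multisets of size $j$ on $w$ given points is
\[ m_j(w)=\binom{w+j-1}{j}, \]
and $\binom{w}{\ell}\binom{j-1}{\ell-1}$ of them have support of size $\ell$.

Let $H_j=\{x\in\Z^v:\sum x_i=j\}$, so that $H_0=A_n$. Let
\[ \Omega=\{x-x': x\in\Delta_r,\ x'\in\Delta_{r-1}\}\subset H_1,\qquad N=|\Omega|. \]
Deleting the last coordinate maps $H_1$ bijectively onto $\Z^n$ and $\Omega$ onto $S_n(r,r-1)$. Hence a tiling of $\Z^n$ by $S_n(r,r-1)$ amounts to a set $C\subset H_0$ for which the sets $c+\Omega$, $c\in C$, partition $H_1$. We call such a set a \emph{code} and its elements \emph{codewords}. A code has density $1/N$ in $H_0$.

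\begin{lemma}\label{lm:basic}
Let $C$ be a code.
\begin{enumerate}[label=(\alph*)]
\item\label{it:dist} For distinct $c,c'\in C$, the positive entries of $c'-c$ add up to at least $2r$.
\item\label{it:neg} $-C$ is also a code.
\end{enumerate}
\end{lemma}
\begin{proof}
Part \ref{it:dist} holds because $\Omega-\Omega=\Delta_{2r-1}-\Delta_{2r-1}$. Part \ref{it:neg} is a standard property of tilings. The sets $c-\Omega$ are pairwise disjoint. For $y\in H_0$, the equation $y+\omega=c+\omega'$ has exactly $N$ solutions with $c\in C$ and $\omega,\omega'\in\Omega$, one for each $\omega$. Written as $y-\omega'=c-\omega$, it has at most one solution for each $\omega'$. So every $y-\omega'$ lies in $C-\Omega$, and the sets $c-\Omega$ partition $H_{-1}$.
\end{proof}

By Lemma \ref{lm:basic}\ref{it:neg}, positive and negative parts may be interchanged in all statements below. A \emph{block} at $c\in C$ is a pair $(\alpha,\beta)$ of multisets of size $2r$ with disjoint supports such that $c+\alpha-\beta\in C$. It \emph{contains} $(a,b)$ if $a\leq\alpha$ and $b\leq\beta$.

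\begin{lemma}\label{lm:design}
Let $a,b$ be multisets with disjoint supports, one of size $r$ and the other of size $r+1$. For each $c\in C$, exactly one block at $c$ contains $(a,b)$.
\end{lemma}
\begin{proof}
We may assume that $|a|=r+1$. There is a unique codeword $c'$ with $c+a-b\in c'+\Omega$, and $c'\neq c$. Then $c'-c=(a+x')-(b+x)$ with $x\in\Delta_r$ and $x'\in\Delta_{r-1}$. By Lemma \ref{lm:basic}\ref{it:dist} there is no cancellation, so $(a+x',b+x)$ is a block. Conversely, if a block $(\alpha,\beta)$ contains $(a,b)$, then $c+a-b\in(c+\alpha-\beta)+\Omega$.
\end{proof}

A \emph{representation} of $y\in H_0$ is an expression $y=c+a-b$, where $c\in C$ and $a,b\in\Delta_r$ have disjoint supports. We call $a$ its \emph{positive part} and $b$ its \emph{negative part}. Let $K(y)$ be the number of representations of $y$. These are the multiplicities that we study. When $K(y)>0$, put
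\begin{equation}\label{eq:D}
D(y)=rK(y)-v,\qquad\text{so that}\quad D(y)\equiv -v\pmod r.
\end{equation}

\begin{lemma}\label{lm:partition}
Let $y=c+a-b$ be a representation. The other representations of $y$ are
\[ y=(c+\alpha-\beta)+(\beta-b)-(\alpha-a), \]
where $(\alpha,\beta)$ runs over the blocks at $c$ containing $(a,b)$. The supports of the positive parts of all the representations partition $\{1,\dots,v\}$, and so do the supports of the negative parts. Consequently, with sums over the same blocks,
\begin{equation}\label{eq:two}
D(y)=d(a)+\sum d(\beta-b)=d(b)+\sum d(\alpha-a).
\end{equation}
\end{lemma}
\begin{proof}
If $y=c'+a'-b'$ is another representation, then $c'-c=(a+b')-(b+a')$, and Lemma \ref{lm:basic}\ref{it:dist} shows that $(a+b',b+a')$ is a block. The converse is clear. A point of $\supp a$ lies in no $\supp(\beta-b)$. Any other point $i$ lies in exactly one, by Lemma \ref{lm:design} applied to $(a,b+e_i)$. The negative parts are treated in the same way. Summing $d(x)=r-\ell(x)$ over the parts gives \eqref{eq:two}.
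\end{proof}

The first moment of $D$ can be computed even when one part is fixed.

\begin{lemma}\label{lm:mean}
Fix $c\in C$ and $a\in\Delta_r$. Let $W$ be the complement of $\supp a$, let $w=|W|$, and fix $j\in W$. Let $y=c+a-b$, where $b$ runs over the $m_{r-1}(w)$ multisets of size $r$ on $W$ with $b\geq e_j$. Then every multiset of size $r$ on $W$ occurs exactly once as the positive part of another representation of one of these $y$. The average of $K(y)-1$ is $(w+r-1)/r$, and the average of $D(y)$ is $r-1+d(a)$.
\end{lemma}
\begin{proof}
A multiset $x$ occurs as $\beta-b$ with $b\geq e_j$ precisely when the block $(\alpha,\beta)$ contains $(a,x+e_j)$ and $b=\beta-x$. By Lemma \ref{lm:design}, this happens once. So the average of $K(y)-1$ is $m_r(w)/m_{r-1}(w)=(w+r-1)/r$. The last claim follows from $w=v-r+d(a)$.
\end{proof}

Comparing this average with the congruence in \eqref{eq:D} determines some multiplicities exactly.

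\begin{lemma}\label{lm:rigid}
Suppose that $x$ is the positive or the negative part of a representation of $y$, and that $v-\ell(x)\equiv 1\pmod r$. Then $D(y)=r-1+d(x)$.
\end{lemma}
\begin{proof}
We may assume that $y=c+x-b$. Apply Lemma \ref{lm:mean} with $a=x$ and some $j\in\supp b$. At every vector in that average, $D-d(x)$ is nonnegative by \eqref{eq:two} and congruent to $r-1$ modulo $r$ by \eqref{eq:D}. As its average is $r-1$, it is always equal to $r-1$.
\end{proof}

Finally, let $s_j(\gamma)$ be the number of multisets $x\leq\gamma$ of size $j$. Complementation gives $s_j(\gamma)=s_{|\gamma|-j}(\gamma)$. It is classical \cite{dB} that this sequence is unimodal, that is, $s_i(\gamma)\leq s_j(\gamma)$ whenever $i\leq j\leq|\gamma|-i$.

\begin{lemma}\label{lm:ratio}
If $j\geq 1$ and $2j\leq|\gamma|+1$, then $j\,s_j(\gamma)\leq(|\gamma|-j+1)\,s_{j-1}(\gamma)$.
\end{lemma}
\begin{proof}
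Put $j'=|\gamma|-j+1$. Counting the pairs $x'\leq x\leq\gamma$ with $|x'|=j-1$ and $|x|=j$ in two ways shows that the sum of $\ell(x)$ over the submultisets of size $j$ equals its sum over those of size $j'$. Using \eqref{eq:d} and complementation, we get
\begin{align*}
j's_{j-1}(\gamma)-js_j(\gamma)&=\sum_{x\leq\gamma,\,|x|=j'}d(x)-\sum_{x\leq\gamma,\,|x|=j}d(x)\\
&=\sum_{t\geq 2,\ te_i\leq\gamma}\big(s_{j-1}(\gamma-te_i)-s_{j-t}(\gamma-te_i)\big).
\end{align*}
Every term is nonnegative by unimodality, as $j-t\leq j-1\leq|\gamma|-j$.
\end{proof}

\section{Proof of the main results}\label{sec:main}
Assume that a code $C$ exists. We proceed as follows. When $v$ is at most a small multiple of $r$, the integrality of $K$ is incompatible with Lemma \ref{lm:mean}; see Proposition \ref{prop:small}. For larger $v$ and $r\geq4$, the two expressions in \eqref{eq:two} force a second moment to be larger than Lemma \ref{lm:design} permits; see Proposition \ref{prop:large}. The remaining cases with $r=3,4$ are settled according to $v$ modulo $r$. We finish with $r=2$, where we distinguish cases modulo $4$.

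\begin{proposition}\label{prop:small}
There is no code in any of the following cases: $r\geq 3$ and $v\leq 2r$; $r\geq 5$ and $v\leq 3r$; $r\geq 8$ and $v\leq 4r$.
\end{proposition}
\begin{proof}
By the choice of $a$, the number $w$ in Lemma \ref{lm:mean} can be any positive integer with $v-r\leq w\leq v-1$.

If $r\geq 3$ and $v\leq 2r$, choose $3\leq w\leq r$. There are $w\binom{r-1}{w-2}>w$ multisets of size $r$ on $W$ with support of size $w-1$. By Lemma \ref{lm:partition}, each occurs at a different $y$, together with a positive part $re_i$, $i\in W$. But there are only $w$ such parts, and each occurs once.

Now suppose that $r\mid w$. The integer $K(y)-1-w/r$ is nonnegative and has average $(r-1)/r$. So it vanishes for at least $m_{r-1}(w)/r$ vectors $y$. At each of them, the $w/r$ other positive parts are all simple. There are $\binom wr=\frac wr\binom{w-1}{r-1}$ simple multisets available. Therefore
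\begin{equation}\label{eq:simple}
r\geq\frac{m_{r-1}(w)}{\binom{w-1}{r-1}}=\prod_{i=1}^{r-1}\Big(1+\frac{r-1}{w-i}\Big)\geq\Big(1+\frac{r-1}{w-r/2}\Big)^{r-1},
\end{equation}
where the last step uses the convexity of $z\mapsto\log(1+(r-1)/z)$.

If $r\geq 5$ and $2r<v\leq 3r$, take $w=2r$. Then \eqref{eq:simple} gives $r\geq(23/15)^{r-1}$. If $r\geq 8$ and $3r<v\leq 4r$, take $w=3r$. Then it gives $r\geq(27/20)^{r-1}$. Since $(23/15)^4>5$ and $(27/20)^7>8$, both inequalities fail at the first value of $r$, and by induction at all larger values.
\end{proof}

\medskip

For the next two lemmas, let $r\geq 4$ and $v>3r$, and fix $c\in C$. For $a,b\in\Delta_r$ with disjoint supports, put
\[ \delta(a,b)=\sum d(\alpha-a), \]
where the sum is over the blocks at $c$ containing $(a,b)$. Let $\mathcal P$ be the set of such pairs with $a\geq 2e_1$ and $b\geq e_2$, and let $\E$ denote the average over $\mathcal P$. We first evaluate $\E\,\delta$ by keeping $a$ fixed.

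\begin{lemma}\label{lm:exact}
With $w=v-\ell(b)$, we have
\[ \E\,\delta=r-1+\E\,\frac{(w-1)^2}{(w+r-3)(v-2)}. \]
\end{lemma}
\begin{proof}
Put $u=v-2$, $p=\ell(a)-1$ and $q=\ell(b)-1$. By \eqref{eq:two}, $\delta(a,b)=D(c+a-b)-d(b)$. So Lemma \ref{lm:mean}, with $j=2$, gives
\[ \E\,\delta=r-1+\E\,(d(a)-d(b))=r-1+\E\,(q-p). \]

A given point lies in a proportion $j/(k+j-1)$ of the multisets of size $j$ on $k$ points. For fixed $a$, the multiset $b-e_2$ is an arbitrary one of size $r-1$ on $u-p+1$ points. So the average of $q$ is $(u-p)(r-1)/(u-p+r-1)$. Likewise, for fixed $b$, the average of $p$ is $(u-q)(r-2)/(u-q+r-2)$. Hence
\begin{align*}
\E\,q(u-p+r-1)&=(r-1)\,\E\,(u-p),\\
\E\,p(u-q+r-2)&=(r-2)\,\E\,(u-q).
\end{align*}
Subtracting, we obtain $u\,\E\,(q-p)=\E\,(u-p-q)$. For fixed $b$ we have $u-q=w-1$, so the average of $u-p-q$ is $(w-1)^2/(w+r-3)$.
\end{proof}

Next we bound the same quantity by keeping $b$ fixed.

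\begin{lemma}\label{lm:upper}
Fix a multiset $b$ occurring in $\mathcal P$, and let $w=v-\ell(b)$. The average of $\delta(a,b)$ over all $a$ with $(a,b)\in\mathcal P$ is at most
\[ r-1+\frac{r-1}{w-1}+\frac{w}{m_{r-2}(w)}. \]
\end{lemma}
\begin{proof}
Consider the blocks $(\alpha,\beta)$ at $c$ with $\beta\geq b$. By Lemma \ref{lm:design}, each multiset of size $r+1$ on the $w$ points outside $\supp b$ lies in the $\alpha$ of exactly one of them. For one of these points $i$ and $2\leq t\leq r$, let $P(i,t)$ be the number of choices of such a block and of $a\in\Delta_r$ with $2e_1\leq a\leq\alpha-te_i$. By \eqref{eq:d}, $\sum_a\delta(a,b)=\sum_{i,t}P(i,t)$.

At most one block has $\alpha\geq 2e_1+re_i$, so $P(i,r)\leq 1$. Let $t<r$. For a block with $\alpha\geq 2e_1+te_i$, put $\gamma=\alpha-2e_1-te_i$, so that $|\gamma|=2r-2-t$. By Lemma \ref{lm:ratio}, its contribution to $P(i,t)$ is
\[ s_{r-2}(\gamma)=s_{r-t}(\gamma)\leq\frac{r-1}{r-t}\,s_{r-t-1}(\gamma). \]
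If $|x|=r-t-1$, then $x+2e_1+te_i$ has size $r+1$. So the sum of $s_{r-t-1}(\gamma)$ over these blocks is $m_{r-t-1}(w)$. Since $m_{j-1}(w)/j=m_j(w-1)/(w-1)$ and $\sum_{j=0}^{r-2}m_j(w-1)=m_{r-2}(w)$, we obtain
\[ \sum_a\delta(a,b)\leq w+w(r-1)\sum_{j=1}^{r-2}\frac{m_{j-1}(w)}{j}\leq w+\frac{w(r-1)}{w-1}\,m_{r-2}(w). \]
There are $m_{r-2}(w)$ choices for $a$, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:large}
There is no code if $4\leq r\leq 7$ and $v>3r$, or if $r\geq 8$ and $v>4r$.
\end{proposition}
\begin{proof}
We always have $w=v-\ell(b)\geq v-r$, so $v-2\leq w+r-2$. By Lemmas \ref{lm:exact} and \ref{lm:upper}, some $w\geq v-r$ satisfies
\begin{equation}\label{eq:compare}
\frac{(w-1)^2}{(w+r-3)(w+r-2)}\leq\frac{r-1}{w-1}+\frac{w}{m_{r-2}(w)}.
\end{equation}
The left side increases with $w$ and the right side decreases. So it suffices to refute \eqref{eq:compare} for $w=2r+1$ when $r\leq 7$, and for $w=3r+1$ when $r\geq 8$.

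For $r=4$ and $w=9$, the left side is $32/55$ and the right side is $23/40$, which is smaller. For $r\geq 5$ and $w\geq 11$, we have $w/m_{r-2}(w)\leq w/m_3(w)\leq 1/26$. If $5\leq r\leq 7$, the left side is at least $196/380>1/2$, while the right side is at most $3/7+1/26<1/2$. If $r\geq 8$, the left side exceeds $9/16$, while the right side is less than $1/3+1/26$.
\end{proof}

\medskip

Propositions \ref{prop:small} and \ref{prop:large} cover all $r\geq 5$. For $r=3,4$ we use the congruence in \eqref{eq:D} more fully.

\begin{proposition}\label{prop:34}
There is no code with $r=3$ or $r=4$.
\end{proposition}
\begin{proof}
By Propositions \ref{prop:small} and \ref{prop:large}, we may assume that $r=3$ and $v\geq 7$, or that $r=4$ and $9\leq v\leq 12$.

\textbf{(i)} $v\equiv 0\pmod r$: Apply Lemma \ref{lm:mean} with $a=re_1$, so $w=v-1$ and $d(a)=r-1$. There are $(r-1)\binom{w}{r-1}$ multisets $x$ of size $r$ on $W$ with $d(x)=1$. If such an $x$ occurs at $y$, then $D(y)=r=d(a)+d(x)$ by Lemma \ref{lm:rigid}. So all the remaining positive parts at $y$ are simple, and there are $(w-r+1)/r$ of them. This requires
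\[ (r-1)\binom{w}{r-1}\frac{w-r+1}{r}=(r-1)\binom wr \]
different simple multisets of size $r$ on $W$, which is too many.

\textbf{(ii)} $v\equiv 1\pmod r$: Fix $c\in C$ and let $a=re_1$. If $b\in\Delta_r$ is simple and avoids the point $1$, then $D(c+a-b)=r-1=d(a)$ by Lemma \ref{lm:rigid}. By \eqref{eq:two}, $\beta-b$ is then simple for every block containing $(a,b)$.

Take such a $b$, a point $i\in\supp b$, and the block $(\alpha,\beta)$ containing $(a,b+e_i)$. If $\ell(\beta)>r$, there is a simple $b'\leq\beta$ of size $r$ avoiding $i$, and $\beta-b'\geq 2e_i$ is not simple. Hence $\supp\beta=\supp b$, and so $\beta=2b$. Now choose two such multisets $b$ with $r-1$ common points. The two blocks obtained are different, both have $\alpha\geq a$, and their negative parts share a submultiset of size $2r-2\geq r+1$. This contradicts Lemma \ref{lm:design}.

\textbf{(iii)} $r=3$ and $v\equiv 2\pmod 3$, or $r=4$ and $v\in\{10,11\}$: Let $\rho\in\{1,2\}$ be the residue of $-v$ modulo $r$. For $y$ with $K(y)>0$, put
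\[ \Phi(y)=\sum\Big(d(a)-\frac{\rho r}{v}\Big)\ell(b)=\sum d(a)\ell(b)-\rho r, \]
where the sums are over the representations $y=c+a-b$. By Lemma \ref{lm:partition},
\[ D(y)-\rho r\leq\Phi(y)\leq r(D(y)-\rho). \]
The possible values of $D(y)$ are $\rho,\rho+r,\rho+2r,\dots$. We have $\Phi(y)\leq 0$ at the first value, and $\Phi(y)\geq 0$ from the third on. Thus
\begin{equation}\label{eq:quadratic}
\Phi(y)\,(D(y)-\rho-r)\geq 0.
\end{equation}

Expand the left side as a sum over representations, and collect the terms belonging to one codeword $c$ as $y$ varies. Lemma \ref{lm:mean}, summed over $j\in W$, shows that their total does not depend on $c$ and equals
\[ Q=\sum_{k=0}^{r-1}\binom{v}{r-k}\binom{r-1}{k}\,w_k\,m_{r-1}(w_k)\Big(k-\frac{\rho r}{v}\Big)(k-\rho-1), \]
where $w_k=v-r+k$. Sum \eqref{eq:quadratic} over a large box in $H_0$. All terms are bounded and $C$ has positive density, so the codewords near the boundary are negligible, and $Q\geq 0$. However,
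\[ Q=\begin{cases}
-(v-1)(v-2)^2(v-3), & r=3;\\
169344-84672-155520, & (r,v)=(4,10);\\
141120-302400+63800, & (r,v)=(4,11).
\end{cases} \]
Each of these is negative.
\end{proof}

\medskip

It remains to consider $r=2$. Here
\begin{equation}\label{eq:N}
N=\frac{v(v^2-v+2)}{2}=1+\frac{(v-1)(v^2+2)}{2}.
\end{equation}

\begin{proposition}\label{prop:2}
If a code with $r=2$ exists, then $v\equiv 0\pmod 4$ and $v\geq 8$.
\end{proposition}
\begin{proof}
\textbf{(i)} $v$ is odd: Fix $c\in C$ and distinct points $i,j$. By Lemma \ref{lm:mean}, the $v-1$ numbers $D(c+2e_i-e_j-e_k)$ with $k\neq i$ have average $2$. By Lemma \ref{lm:rigid}, those with $k\neq j$ equal $1$. So $y=c+2e_i-2e_j$ has $D(y)=v$ and $K(y)=v$, and all its parts are supported on single points. In other words, both $\alpha$ and $\beta$ are even in every block containing $(2e_i,2e_j)$.

Fix distinct $j,k$, and consider the blocks with $\beta\geq 2e_j+e_k$. Their multisets $\alpha$ contain each multiset of size $2$ on the other $v-2$ points exactly once. By the last paragraph, each $\alpha$ is simple or even. Let $i$ be one of these points, and count the $v-3$ multisets $e_i+e_{i'}$ with $i'\neq i$. Each simple $\alpha$ through $i$ accounts for three of them. So the $\alpha$ containing $2e_i$ is $4e_i$ if $3\mid v$, and has the form $2e_i+2e_{i'}$ otherwise. The second alternative would pair off an odd number of points. Therefore $(4e_i,2e_j+2e_k)$ is a block for all distinct $i,j,k$. As $v\geq 4$, two blocks contain $(3e_1,2e_2)$, a contradiction.

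From now on $v$ is even. Call a block \emph{marked} if its $\alpha$ is even. By Lemma \ref{lm:rigid}, $D(c+2e_i-b)=2$ for all $b\in\Delta_2$ avoiding $i$. So \eqref{eq:two} shows that, at every codeword,
\begin{equation}\label{eq:marked}
\text{exactly $\ell(b)$ marked blocks contain $(2e_i,b)$.}
\end{equation}
In particular, each of the $v(v-1)$ pairs $(2e_i,2e_j)$ lies in exactly one marked block.

\textbf{(ii)} $v=4$: Let $\{i,i',j,j'\}=\{1,2,3,4\}$. The block containing $(2e_i,e_{i'}+e_j+e_{j'})$ has $\alpha=4e_i$. At most one of the two marked blocks containing $(2e_i,e_j+e_{j'})$ has $\alpha=4e_i$, by Lemma \ref{lm:design}. So one of them has $\alpha=2e_i+2e_{i'}$. Thus all ten even multisets of size $4$ occur as $\alpha$. No $\beta$ is simple, since $v=4$. Hence the marked blocks contain at least $4+2\cdot 6=16$ pairs $(2e_i,2e_j)$, while there are only $12$.

\textbf{(iii)} $v\equiv 2\pmod 4$: The sets $c+\Delta_3$, $c\in C$, are disjoint by Lemma \ref{lm:basic}\ref{it:dist}. Call $z\in H_3$ \emph{far} if it lies in none of them. The density of the far vectors, divided by that of $C$, is
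\[ N-\binom{v+2}{3}=\frac{v(v-1)(v-2)}{3}. \]

Let $z$ be far. For each $x\in\Delta_2$, there is a unique codeword $c$ with $z-x\in c+\Omega$. Since $z$ is far, this means that $z=c+\gamma-e_k$ with $x\leq\gamma\in\Delta_4$ and $k\notin\supp\gamma$. Summing over all such expressions of $z$, we get $\sum s_2(\gamma)=\binom{v+1}{2}$, which is odd. The involution $x\mapsto\gamma-x$ shows that $s_2(\gamma)$ is odd only if $\gamma$ is even. So every far vector has the form $c+\gamma-e_k$ with $\gamma\in\Delta_4$ even and $k\notin\supp\gamma$.

For a given $c$, there are $v\binom v2$ vectors of this form. A marked block $(\alpha,\beta)$ at $c$ places $\ell(\beta)$ of them in $(c+\alpha-\beta)+\Delta_3$, namely $c+\alpha-e_k$ for $k\in\supp\beta$. Let $\lambda(c)$ be the sum of $\ell(\beta)$ over the marked blocks at $c$. Comparing densities gives
\begin{equation}\label{eq:far}
\frac{v(v-1)(v-2)}{3}\leq v\binom v2-\min_{c\in C}\lambda(c).
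\end{equation}

For $\beta$ of shape $(1,1,1,1)$, $(2,1,1)$, $(2,2)$, $(3,1)$, $(4)$, the value of $s_2(\beta)$ is $6,4,3,2,1$, respectively. Thus $2s_2(\beta)\leq 3\ell(\beta)$. Summing \eqref{eq:marked} over all $i$ and $b$, we obtain
\begin{equation}\label{eq:lambda}
v(v-1)^2=\sum_{\text{marked}}\ell(\alpha)s_2(\beta)\leq 3\lambda(c).
\end{equation}
Now \eqref{eq:far} gives $2(v-2)\leq v+2$. So $v=6$, and equality holds in \eqref{eq:lambda} for some $c$. At this codeword, every marked block has $\alpha$ of shape $(2,2)$ and $\beta$ of shape $(1,1,1,1)$ or $(2,2)$. Such a block contains either $0$ or $4$ of the $30$ pairs $(2e_i,2e_j)$. This is impossible, as $4\nmid 30$.
\end{proof}

\medskip

The last case is the only one in which we need a group.

\begin{proposition}\label{prop:lattice}
If $r=2$, $v\equiv 0\pmod 4$ and $v\geq 8$, then no code is a lattice.
\end{proposition}
\begin{proof}
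Suppose that $C$ is a lattice, and write $G=H_0/C$ multiplicatively. Let $g_i$ be the image of $e_i-e_v$. By Lemma \ref{lm:basic}\ref{it:dist}, $B=\{g_1,\dots,g_v\}$ is a $B_3$ set. We view $B$ as an element of $\Z[G]$ and put $B^{(t)}=\sum g_i^t$. Among the differences $x-e_k$ with $x\in\Delta_2$, each $e_i$ appears $v$ times and every other element of $\Omega$ appears once. So the tiling condition reads
\begin{equation}\label{eq:ring}
(B^2+B^{(2)})B^{(-1)}=2G+2(v-1)B.
\end{equation}

Let $U$ be the Sylow $2$-subgroup of $G$, and let $M=|G/U|$. As $(v^2-v+2)/2$ is odd, \eqref{eq:N} shows that $|U|$ is the largest power of $2$ dividing $v$, and that $M>v$. Let $X$ be the set of the $M-1$ nontrivial characters of $G$ of odd order.

\textbf{Claim 1.} $\chi(B)\neq 0$ for every $\chi\in X$.

Suppose that $\chi,\chi'\in X$ differ by a character whose order is a power of a prime $p\mid M$, and that $\chi(B)=0\neq\chi'(B)$. Then $\chi(B^{(2)})=0$, as it is a Galois conjugate of $\chi(B)$. The values of $\chi$ and $\chi'$ agree modulo any prime ideal above $p$ in the $M$th cyclotomic field. So such an ideal contains $\xi=\chi'(B^2+B^{(2)})$. By \eqref{eq:ring}, $\xi\bar\xi=4(v-1)^2$. Hence $p\mid v-1$, which contradicts $p\mid N$ by \eqref{eq:N}.

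One can pass from any character in $X$ to any other by changing one Sylow component at a time, without meeting the trivial character: first change the components that are to become nontrivial, and then the rest. So if the claim fails, then $\chi(B)=0$ for all $\chi\in X$. In that case $B$ is equally distributed over the cosets of $U$, which is impossible since $M>v$. This proves Claim 1.

For $\chi\in X$, equation \eqref{eq:ring} gives
\[ \chi(B^{(2)})\overline{\chi(B)}=\big(2(v-1)-|\chi(B)|^2\big)\chi(B). \]
By Claim 1, $(2(v-1)-|\chi(B)|^2)^2=|\chi^2(B)|^2$. Let $\mu$ be the average of $|\chi(B)|^2$ over $X$. As squaring permutes $X$, the Cauchy--Schwarz inequality yields $(2(v-1)-\mu)^2\leq\mu$. Hence
\begin{equation}\label{eq:mu}
2(v-1)\leq\mu+\sqrt\mu.
\end{equation}

The quotients $g_ig_j^{-1}$ with $i\neq j$ are distinct. Let $A$ be the set of those lying in $U$. By the orthogonality relations,
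\begin{equation}\label{eq:parseval}
\mu=\frac{M(v+|A|)-v^2}{M-1}<v+|A|.
\end{equation}
If $v$ is not a power of $2$, then $v\geq 12$ and $|A|<|U|\leq v/3$. So $\mu<4v/3$, which contradicts \eqref{eq:mu}. Thus $v$ is a power of $2$ and $|U|=v$.

\textbf{Claim 2.} $|A|\leq 4$ if $v=8$, and $|A|\leq 9v/16$ if $v\geq 16$.

We may assume that $A$ contains an element $g=g_ig_j^{-1}$. Let $k$ be the number of elements of $B$ in the coset $g_iU$. Since $B$ is a $B_3$ set, $A\cap gA$ consists only of the elements $g_ig_l^{-1}$ and $g_lg_j^{-1}$ with $l\neq i,j$ and $g_l\in g_iU$. Hence $2|A|-2(k-2)\leq v$. Moreover, \eqref{eq:bound} applied within this coset gives $k(k^2-k+2)/2\leq v$. For $v=8$ this forces $k=2$. For $v\geq 16$ it forces $k-2\leq v/16$: this is clear for $k\leq 3$, the value $k=4$ requires $v\geq 32$, and $k(k^2-k+2)/2\geq 16(k-2)$ for $k\geq 5$. This proves Claim 2.

If $v=8$, then $M=29$, and \eqref{eq:parseval} gives $\mu\leq 71/7$. So $\mu+\sqrt\mu<14$. If $v\geq 16$, then $\mu<25v/16$, and
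\[ \mu+\sqrt\mu<\frac{25v}{16}+\frac{5\sqrt v}{4}\leq 2(v-1). \]
Both contradict \eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:general}]
Recall that $v=n+1$. Theorem \ref{th:general} follows from Propositions \ref{prop:small} and \ref{prop:large} for $r\geq 5$, from Proposition \ref{prop:34} for $r=3,4$, and from Proposition \ref{prop:2} for $r=2$. Proposition \ref{prop:lattice} excludes lattice tilings for the remaining parameters, which gives Theorem \ref{th:main}.
\end{proof}

\begin{remark}
The classification is complete for lattice tilings, and hence for the parameters of perfect $B_h$ sets of odd order. For arbitrary tilings by $S_n(r,r-1)$, one family is not decided here: $r=2$ with $n\equiv 3\pmod 4$ and $n\geq 7$. We have no substitute for Claim 1 of Proposition \ref{prop:lattice} when the code is not a lattice.
\end{remark}

\end{document}
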